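# MM-location estimates are uniformly asymptotically normal up to their breakdown point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salibian-Barrera and Zamar proved that M-estimates of location computed with an S-scale are uniformly asymptotically normal on contamination neighborhoods. Their neighborhoods shrink as the breakdown point $b$ grows, to size $0.11$ at $b=1/2$. Berrendero and Zamar reached $0.25$ with a different scale. We remove this trade-off. For each loss $\rho$ we find an explicit number $b^*(\rho)$ such that uniform asymptotic normality holds on every neighborhood of size $\varepsilon<b$, around every continuous distribution with full support, if and only if $b\le b^*(\rho)$. It then holds at the rate $n^{-1/2}$, also after studentization. It always fails at $\varepsilon=b$. For Tukey's biweight, $b^*=(3+2\sqrt{21})/25=0.4866\ldots$ For Andrews' sine loss $b^*=1/2$, and this is the only loss in our class that attains $1/2$.

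## 1. Setting and previous results

Fix $0<b\le 1/2$ and functions $\rho,\psi$ with Lipschitz derivatives such that, for some $c,d>0$:

* $\rho$ is even, $\rho(0)=0$, $\rho'>0$ on $(0,d)$, and $\rho=1$ on $[d,\infty)$;
* $\psi$ is odd, $\psi'>0$ on $(-c,c)$, and $\psi$ is constant on $[c,\infty)$.

The score $\psi_c$ recommended in [15, eq. (3)] qualifies; it is piecewise polynomial of degree at most four. Our main examples of losses are Tukey's biweight and Andrews' sine loss [1], given for $|u|\le d$ by
$$\rho_T(u)=1-(1-u^2/d^2)^3,\qquad \rho_A(u)=\sin^2\frac{\pi u}{2d}.$$

Write $Ff=\int f\,dF$, $f_{t,s}(x)=f((x-t)/s)$ and $K=1-\rho$. The M-scale $s_F(t)$, the S-scale $\sigma(F)$, the S-location $\tau(F)$ [14] and the MM-location $\mu(F)$ are defined by
$$F\rho_{t,s_F(t)}=b,\qquad \sigma(F)=\min_t s_F(t)=s_F(\tau(F)),\qquad F\psi_{\mu(F),\sigma(F)}=0 .$$
Let $F_n$ be the empirical distribution of $n$ independent observations from $F$. The estimates are $\hat\mu_n=\mu(F_n)$ and $\hat\sigma_n=\sigma(F_n)$, and their asymptotic breakdown point is $b$. If a sample quantity is not unique, take any measurable choice. If it is undefined, give it any value.

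Omitting the argument $F$, put
$$A=F(\psi')_{\mu,\sigma},\qquad B=F(u\psi'(u))_{\mu,\sigma},\qquad D=F(u\rho'(u))_{\tau,\sigma},$$
$$I^\sigma_F=\frac{\sigma}{D}(\rho_{\tau,\sigma}-b),\qquad I^\mu_F=\frac{\sigma\psi_{\mu,\sigma}-B\,I^\sigma_F}{A},\qquad v_\theta(F)^2=F\big[(I_F^\theta)^2\big],\tag{1}$$
where $\theta\in\{\mu,\sigma\}$. Then $v_\mu^2$ is the asymptotic variance in [15]. The contamination neighborhood of $F_0$ is
$$\mathcal H_\varepsilon(F_0)=\{(1-\varepsilon)F_0+\varepsilon H:\ H\text{ a distribution on }\mathbb R\}.$$
We write $\Phi$ and $\varphi$ for the standard normal distribution and density.

**Previous results.** Salibian-Barrera and Zamar [15, Theorem 3] proved that $\sqrt n(\hat\mu_n-\mu(F))/v_\mu(F)$ is asymptotically standard normal, uniformly on $\mathcal H_\varepsilon(F_0)$. They assume that $\rho,\psi$ are $C^2$, that $F_0$ has a positive, even, unimodal density, and that $\varepsilon$ satisfies two inequalities that are checked numerically. For $\rho_T$ and $F_0=\Phi$, their admissible $\varepsilon$ falls from $0.25$ to $0.11$ as $b$ rises from $0.25$ to $0.5$. They give no rate.

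The best improvement known to me is due to Berrendero and Zamar [3], who use a generalized S-scale. They obtain $\varepsilon=0.25$ with breakdown point $0.5$, or both numbers equal to $0.38$. Omelka and Salibián-Barrera [13] extend [15] to regression, again with a trade-off. Uniform results on neighborhoods of unspecified size go back to Hampel [10]; see also Davies [6].

The obstacle in [15] is uniqueness of $\tau(F)$ under contamination. Uniqueness results for S-functionals, such as those of Tatsuoka and Tyler [16], use symmetry and unimodality. Uniqueness without shape assumptions, and uniform delta-method results, are known for a different family: the Student-$t$ M-functionals with $\nu>1$ degrees of freedom [7, 11]. Their breakdown point $1/(\nu+1)$ is below $1/2$.

## 2. New results

Say that a class $\mathcal F$ has **property (BE)** if the quantities in (1) are uniquely defined on $\mathcal F$, with $0<v_\theta<\infty$, and there is $C<\infty$ such that
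$$\sup_{F\in\mathcal F}\ \sup_{z\in\mathbb R}\left|P_F\left(\frac{\sqrt n\,(\theta(F_n)-\theta(F))}{v}\le z\right)-\Phi(z)\right|\le\frac C{\sqrt n}$$
for all $n$, for $\theta\in\{\mu,\sigma\}$, and for both $v=v_\theta(F)$ and $v=v_\theta(F_n)$. In particular, the plug-in confidence interval for $\mu(F)$ then has coverage error $O(n^{-1/2})$, uniformly on $\mathcal F$.

Define
$$b^*(\rho)=\max_{\kappa\ge0}\ \operatorname*{ess\,inf}_{u\in\mathbb R}\ \{\rho(u)+\kappa\rho''(u)\}.\tag{2}$$
The maximum exists because the essential infimum is Lipschitz in $\kappa$, vanishes at $\kappa=0$, and tends to $-\infty$ as $\kappa\to\infty$.

**Theorem 1.**

(a) *If $b\le b^*(\rho)$, then $\mathcal H_\varepsilon(F_0)$ has property (BE) for every $\varepsilon<b$ and every atomless $F_0$ with support $\mathbb R$.*

(b) *The range $\varepsilon<b$ cannot be enlarged. For all $\rho,\psi,b$ and every atomless $F_0$,*
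$$\liminf_{n\to\infty}\ \sup_{F\in\mathcal H_b(F_0)}\ \inf_{a\in\mathbb R,\,v>0}\ \sup_z\Big|P_F(\hat\mu_n\le z)-\Phi\Big(\frac{z-a}{v}\Big)\Big|\ge\frac14 .$$

(c) *If $b>b^*(\rho)$, there is $F_0$ with a positive density such that $\limsup_n P_{F_0}(\hat\mu_n\le\mu(F_0))<1/2$. So the conclusion of (a) fails even for $\varepsilon=0$.*

**Theorem 2.** *Always $b^*(\rho)\le1/2$, with equality if and only if $\rho=\rho_A$. For the biweight,*
$$b^*(\rho_T)=\frac{3+2\sqrt{21}}{25}=0.4866\ldots$$

In particular, take $\rho_A$ and $b=1/2$, with $d$ chosen so that $\Phi\rho_A=1/2$, and take $\psi=\psi_{1.525}$. At $\Phi$ we have $\sigma=1$ and $B=0$, so the efficiency is the 95% of [15, Remark 2]. **This one estimate has breakdown point $1/2$, 95% Gaussian efficiency, and a uniform Berry–Esseen bound on $\mathcal H_\varepsilon(\Phi)$ for every $\varepsilon<1/2$.**

The biweight with $b=1/2$ lies just outside Theorem 1(a), so we treat it separately.

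**Theorem 3.** *Let $\rho=\rho_T$ and $b=1/2$. Then $\mathcal H_{0.3}(\Phi)$ has property (BE). On the other hand, for some $\varepsilon<1/2$ there is $F\in\mathcal H_\varepsilon(\Phi)$ with $\limsup_nP_F(\hat\mu_n\le\mu(F))<1/2$.*

For $F_0=\Phi$, the admissible neighborhood sizes compare as follows.

| Loss | Breakdown point | Size in [15] | Size here |
|---|---|---|---|
| Tukey | 0.30 | 0.24 | exactly $\varepsilon<0.30$ |
| Tukey | 0.35 | 0.20 | exactly $\varepsilon<0.35$ |
| Tukey | 0.40 | 0.17 | exactly $\varepsilon<0.40$ |
| Tukey | 0.45 | 0.14 | exactly $\varepsilon<0.45$ |
| Tukey | 0.50 | 0.11 | at least $0.30$ |
| Andrews | 0.50 | not covered | exactly $\varepsilon<0.50$ |

At $b=0.25$ the exact range is $\varepsilon<0.25$, so the entry $0.25$ in [15, Table 1] must be read as an excluded endpoint.

The key step is a uniqueness theorem that needs no shape assumption. It also gives results for total variation balls.

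**Theorem 4.**

(a) *Suppose $F$ has no atom of mass $\ge1-b$. If $b<b^*(\rho)$, then $s_F$ has exactly one critical point, its global minimizer. The same holds for $b=b^*(\rho)$ if $F$ has unbounded support.*

(b) *Let $\rho\in\{\rho_T,\rho_A\}$, $b<b^*(\rho)$, $\psi=\psi_c$ and $d\le 2c$. For every atomless $F_0$ and every $\varepsilon<b$, the ball $\{F:\sup_E|F(E)-F_0(E)|\le\varepsilon\}$ has property (BE).*

Part (a) includes empirical distributions when $b<b^*(\rho)$. The condition $d\le2c$ holds for $c=1.525$ and every $d$ in [15, Table 1].

The constants $C$ come from compactness and are not explicit. The exact threshold in Theorem 3 is not determined here.

## 3. Proof of Theorem 2

Let $\kappa$ attain the maximum in (2). Multiply $\rho+\kappa\rho''\ge b^*$ by $\rho'$ and integrate over $(0,d)$. Since $\rho'(0)=\rho'(d)=0$,
$$\tfrac12=\int_0^d(\rho+\kappa\rho'')\rho'\,du\ge b^*.$$
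Equality forces $\kappa>0$ and $\rho+\kappa\rho''=1/2$ a.e. on $(0,d)$. With $\rho(0)=\rho'(0)=0$, this gives $\rho(u)=\frac12(1-\cos(u/\sqrt\kappa))$ there. The conditions $\rho'>0$ on $(0,d)$ and $\rho(d)=1$ then give $d=\pi\sqrt\kappa$, so $\rho=\rho_A$. Conversely, $\rho_A+(d/\pi)^2\rho_A''$ equals $1/2$ for $|u|<d$ and $1$ for $|u|>d$.

For the biweight, rescale to $d=1$ and put $w=(1-u^2)_+$. Then
$$K=w^3,\qquad (K')^2=36(1-w)w^4,\qquad K''=24w-30w^2.\tag{3}$$
Let $w_0=(\sqrt{21}-1)/5$, a root of $5w^2+2w-4$, and let $\kappa_0=(1+2w_0)/30$. Comparing coefficients gives
$$\rho_T+\kappa_0\rho_T''=1-w_0^2+(1-w)(w-w_0)^2 .$$
The minimum is $1-w_0^2$, attained at $w=1$ and at $w=w_0$. We have $\rho_T''>0$ at $w=1$. We have $\rho_T''<0$ at $w=w_0$, because $w_0<4/5$. So changing $\kappa_0$ in either direction lowers the minimum. Hence $b^*=1-w_0^2=(3+2\sqrt{21})/25$. ∎

## 4. Uniqueness of the S-location

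Let $\mathcal P$ be the set of probability measures on $[-\infty,\infty]$. It is compact and metrizable in the weak topology. We extend functions to $\pm\infty$ by continuity. For $f\in C[-\infty,\infty]$, the map $(F,t,s)\mapsto Ff_{t,s}$ is continuous on $\mathcal P\times\mathbb R\times(0,\infty)$. Put
$$\gamma_F(t,s)=F\rho_{t,s},\qquad \lambda_F(m,s)=F\psi_{m,s},$$
$$\mathcal U=\{F\in\mathcal P:\ F\{-\infty,\infty\}<b,\ \ F\{x\}<1-b\text{ for all }x\}.$$

**Lemma 5.**

(i) *Let $F\in\mathcal U$. Then $s_F(t)$ is uniquely defined, and $\partial_s\gamma_F(t,s_F(t))<0$. The function $s_F$ is $C^1$ and tends to $\infty$ as $|t|\to\infty$. Its critical points are the solutions of $\partial_t\gamma_F(t,s_F(t))=0$. Each function $\lambda_F(\cdot,s)$ has a root.*

(ii) *The set $\mathcal U$ is open. If $F^k\to F\in\mathcal U$, then $\sigma(F^k)\to\sigma(F)$. Every sequence of minimizers of $s_{F^k}$ is bounded, and its limit points minimize $s_F$. If $\mu(F)$ is unique, then $\mu(F^k)\to\mu(F)$ for every choice of roots.*

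*Proof.* (i) As $s$ goes from $0$ to $\infty$, $\gamma_F(t,s)$ decreases from $1-F\{t\}>b$ to $F\{-\infty,\infty\}<b$. If $\partial_s\gamma_F(t,s)=0$, then $F$ is carried by $\{t\}\cup\{|x-t|\ge ds\}$, and so $\gamma_F(t,s)=1-F\{t\}>b$. Thus the root is unique and the implicit function theorem applies.

If $|t|\to\infty$ with $s$ bounded, then $\gamma_F(t,s)\to1$. Hence $s_F(t)\to\infty$. Finally, $\lambda_F(\cdot,s)$ changes sign because $F\{-\infty,\infty\}<1/2$.

(ii) The complement of $\mathcal U$ is closed, by the portmanteau theorem and compactness of $[-\infty,\infty]$. The strict sign change of $\gamma_F(t,\cdot)-b$ gives $s_{F^k}(t)\to s_F(t)$ for each $t$. Therefore $\limsup\sigma(F^k)\le\sigma(F)$.

Let $t_k$ minimize $s_{F^k}$ and put $\sigma_k=\sigma(F^k)$. The interval $[t_k-d\sigma_k,t_k+d\sigma_k]$ has $F^k$-mass at least $1-b$. Suppose $|t_k|\to\infty$ or $\sigma_k\to0$ along a subsequence. Along a further subsequence these intervals shrink to a point of $[-\infty,\infty]$. That point has $F$-mass at least $1-b$, which is impossible.

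So every limit point $(t,s)$ of $(t_k,\sigma_k)$ has $t\in\mathbb R$, $0<s\le\sigma(F)$ and $\gamma_F(t,s)=b$. Hence $s=\sigma(F)$ and $t$ is a minimizer. The last assertion follows from monotonicity in $m$ and the strict sign change of $\lambda_F(\cdot,\sigma(F))$. ∎

Call $F$ **curved at $(t,s)$** if there is $r\in C[-\infty,\infty]$ with $r\le\rho''$ a.e. and $Fr_{t,s}>0$. For $C^2$ losses this just says $\partial_t^2\gamma_F(t,s)>0$. The minorant $r$ accommodates the jumps of $\rho_A''$. For any continuous minorant $r$, any $G\in\mathcal P$ and $t<t'$,
$$\partial_t\gamma_G(t',s)-\partial_t\gamma_G(t,s)\ge s^{-2}\int_t^{t'}Gr_{y,s}\,dy.\tag{4}$$
For a point mass at a real number this follows from absolute continuity of $\rho'$. For a point mass at $\pm\infty$ it follows from $r(\pm\infty)\le0$. Integration gives the general case.

**Lemma 6.** *If $F\in\mathcal U$ is curved at $(t,s_F(t))$ for every critical point $t$ of $s_F$, then $s_F$ has exactly one critical point.*

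*Proof.* A global minimizer exists by Lemma 5. Let $t_0$ be any critical point and put $s_0=s_F(t_0)$. By (4), $\gamma_F(t,s_0)>b$ for $t\ne t_0$ near $t_0$. Hence $s_F(t)>s_0$ for such $t$, so every critical point is a strict local minimum. If there were two, the maximum of $s_F$ between them would be attained at an interior critical point that is not a strict local minimum. ∎

This way of deducing uniqueness is classical; compare Copas [5] on the Cauchy likelihood. The next lemma shows that here the scale equation itself supplies the curvature.

**Lemma 7.** *Let $F\in\mathcal U$. Suppose that $b<b^*$, or that $b=b^*$ and $F$ is not carried by a bounded interval. Then $F$ is curved at $(t,s_F(t))$ for every $t$.*

*Proof.* Let $\kappa$ attain (2). It is positive because $b^*>0$. Put $\chi(u)=\min\{1,(|u|-d)_+\}$ and
$$r=\kappa^{-1}\{b^*-\rho+(1-b^*)\chi\}.$$
On $[-d,d]$ we have $r\le\rho''$ a.e. by (2). Outside this interval, $r\le0=\rho''$. For $s=s_F(t)$,
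$$\kappa\,Fr_{t,s}=b^*-b+(1-b^*)F\chi_{t,s}>0.\qquad∎$$

Lemmas 6 and 7 prove Theorem 4(a).

## 5. The uniform Berry–Esseen bound

Call $F\in\mathcal U$ **regular** if:

* $s_F$ has a unique minimizer $\tau$, and $F$ is curved at $(\tau,\sigma)$;
* $A>0$ at a root $\mu$ of $\lambda_F(\cdot,\sigma)$, which is then the only root;
* $v_\mu(F)>0$ and $v_\sigma(F)>0$.

Let $\|F-G\|=\sup_{x\in\mathbb R}|F[-\infty,x]-G[-\infty,x]|$. For absolutely continuous $f$ with integrable derivative, integration by parts gives
$$|(F-G)f|\le\|F-G\|\int|f'|.\tag{5}$$

**Lemma 8.** *Every regular $F_*$ has an open weak neighborhood $N$ of regular measures and a constant $C$ with the following property. Let $G,G'\in N$, $\delta=\|G'-G\|$ and $\theta\in\{\mu,\sigma\}$. Then $\|I_G^\theta\|_\infty\le C$, $v_\theta(G)\ge1/C$, and*
$$|\theta(G')-\theta(G)|+\|I^\theta_{G'}-I^\theta_G\|_\infty+|v_\theta(G')-v_\theta(G)|\le C\delta,\tag{6}$$
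$$|\theta(G')-\theta(G)-(G'-G)I^\theta_G|\le C\delta^2.\tag{7}$$

*Proof.* Let $r$ witness that $F_*$ is curved. By continuity there are compact intervals $T,S,M$ around $\tau(F_*),\sigma(F_*),\mu(F_*)$, with $S\subset(0,\infty)$, a neighborhood $N$ and $\eta>0$ such that, for $G\in N$,
$$\partial_s\gamma_G\le-\eta\ \text{ and }\ s^{-2}Gr_{t,s}\ge\eta\ \text{ on }T\times S,\qquad \partial_m\lambda_G\le-\eta\ \text{ on }M\times S.$$
By Lemma 5 we can shrink $N$ so that $N\subset\mathcal U$, all minimizers of $s_G$ lie in $T$, $\sigma(G)\in S$, and $\mu(G)\in M$. Every minimizer solves $\partial_t\gamma_G(t,\sigma(G))=0$, so (4) shows that it is unique.

The functions $\rho,\rho',u\rho',\psi,\psi',u\psi'$ are Lipschitz and constant on each tail. By this and (5), the functions $\gamma_G,\lambda_G$ and their first partial derivatives are bounded and Lipschitz on the rectangles above, uniformly in $G$. They are also Lipschitz in $G$ for $\|\cdot\|$.

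Write $\tau,\sigma,\mu$ for the values at $G$ and $\tau',\sigma',\mu'$ for those at $G'$. Since $\sigma'\le s_{G'}(\tau)$, we have $\gamma_{G'}(\tau,\sigma')\ge b=\gamma_G(\tau,\sigma)$. If $\sigma'\ge\sigma$, it follows that
$$\eta(\sigma'-\sigma)\le\gamma_G(\tau,\sigma)-\gamma_G(\tau,\sigma')\le\gamma_{G'}(\tau,\sigma')-\gamma_G(\tau,\sigma')\le C\delta.$$
By symmetry, $|\sigma'-\sigma|\le C\delta$ in all cases. Next,
$$\eta|\tau'-\tau|\le|\partial_t\gamma_G(\tau',\sigma)|=|\partial_t\gamma_G(\tau',\sigma)-\partial_t\gamma_{G'}(\tau',\sigma')|\le C\delta,$$
$$\eta|\mu'-\mu|\le|\lambda_G(\mu',\sigma)|=|\lambda_G(\mu',\sigma)-\lambda_{G'}(\mu',\sigma')|\le C\delta.$$

Thus $A,B,D$ are bounded and Lipschitz in $G$, and $A,D$ are bounded away from zero. It follows that $I_G^\theta$ is uniformly bounded, has uniformly bounded variation, and is Lipschitz in $G$ in the supremum norm. By (5), $v_\theta^2$ is Lipschitz too. By Lemma 5, $v_\theta$ is weakly continuous at $F_*$, so it is bounded away from zero after shrinking $N$. This proves regularity and (6).

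Since $\partial_t\gamma_G(\tau,\sigma)=0$, Taylor's formula and the Lipschitz bounds give
$$b=\gamma_{G'}(\tau',\sigma')=G'\rho_{\tau,\sigma}-\frac D\sigma(\sigma'-\sigma)+O(\delta^2),$$
$$0=\lambda_{G'}(\mu',\sigma')=G'\psi_{\mu,\sigma}-\frac A\sigma(\mu'-\mu)-\frac B\sigma(\sigma'-\sigma)+O(\delta^2),$$
with $A,B,D$ evaluated at $G$. Solving these equations and using $GI_G^\theta=0$ gives (7). ∎

We use two published inequalities. (For earlier Berry–Esseen bounds for M-estimators, see [2].) The first is the Dvoretzky–Kiefer–Wolfowitz inequality [8, 12]:
$$P_F(\|F_n-F\|>x)\le2e^{-2nx^2}.$$

The second is due to Chen and Shao [4, Theorem 2.1]. Let $X_1,\dots,X_n$ be independent and let $W=\sum g_i(X_i)$, where $Eg_i(X_i)=0$ and $EW^2=1$. Let $\Delta$ be a function of the sample, and let $\Delta_i$ be a function of $(X_j)_{j\ne i}$. Then
$$\sup_z|P(W+\Delta\le z)-\Phi(z)|\le6.1\sum_iE|g_i(X_i)|^3+E|W\Delta|+\sum_iE|g_i(X_i)(\Delta-\Delta_i)|.\tag{8}$$

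**Proposition 9.** *If $\mathcal K\subset\mathcal P$ is a compact set of regular measures, then its members carried by $\mathbb R$ form a class with property (BE).*

*Proof.* Cover $\mathcal K$ by finitely many neighborhoods from Lemma 8. There is $r_0>0$ such that each ball $\{G:\|G-F\|\le r_0\}$ with $F\in\mathcal K$ lies in one of them. This follows from compactness, because $F^k\to F$ and $\|G^k-F^k\|\to0$ imply $G^k\to F$. All constants below are therefore independent of $F$. We may assume $n\ge2/r_0$.

Fix $F$ and $\theta$, and drop $\theta$ from the notation for $I$ and $v$. Let $\tilde v(G)$ be either $v(G)$ or the constant $v(F)$. Define
$$R(G)=\frac{\theta(G)-\theta(F)}{\tilde v(G)}-\frac{GI_F}{v(F)}\quad\text{if }\|G-F\|\le r_0,$$
and $R(G)=0$ otherwise. By (6) and (7), $|R(G)|\le C\|G-F\|^2$.

Let $G,G'$ lie in this ball and be the empirical measures of two $n$-samples that differ in one point. Then $\|G'-G\|\le1/n$ and $|(G'-G)f|\le2\|f\|_\infty/n$. By (7),
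$$R(G')-R(G)=(G'-G)\Big(\frac{I_G}{\tilde v(G')}-\frac{I_F}{v(F)}\Big)+(\theta(G)-\theta(F))\Big(\frac1{\tilde v(G')}-\frac1{\tilde v(G)}\Big)+O(n^{-2}).$$
By (6), this is at most $Cn^{-1}(\|G-F\|+n^{-1})$ in absolute value.

Apply (8) with $g_i=I_F/(\sqrt n\,v(F))$ and $\Delta=\sqrt n\,R(F_n)$. Obtain $\Delta_i$ from $\Delta$ by replacing $X_i$ with $0$. With $e_n=\|F_n-F\|$,
$$|g_i|\le Cn^{-1/2},\qquad|\Delta|\le C\sqrt n\,e_n^2,$$
$$|\Delta-\Delta_i|\le Cn^{-1/2}(e_n+n^{-1})+C\sqrt n\,\mathbf 1\{e_n>r_0/2\}.$$
The Dvoretzky–Kiefer–Wolfowitz inequality gives $E\Delta^2\le C/n$ and $E|\Delta-\Delta_i|\le C/n$. So each of the three terms in (8) is $O(n^{-1/2})$. Finally, $W+\Delta$ equals the statistic in (BE) outside an event of probability at most $2e^{-2nr_0^2}$. ∎

**Proof of Theorem 1(a).** The set $\mathcal K=\{(1-\varepsilon)F_0+\varepsilon H:H\in\mathcal P\}$ is compact. It lies in $\mathcal U$ because $\varepsilon<b\le1-b$. Each member has full support, so Lemmas 6 and 7 give uniqueness and curvature. Full support also gives $A>0$.

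The functions $I_F^\sigma$ and $I_F^\mu$ are continuous and not identically zero; the second has different limits at $+\infty$ and $-\infty$. Hence $v_\sigma,v_\mu>0$. Proposition 9 applies. ∎

**Proof of Theorem 4(b).** Take the ball in $\mathcal P$. It is compact, because total variation distance is weakly lower semicontinuous. Its members give mass at most $\varepsilon$ to every finite set, so they lie in $\mathcal U$. Lemmas 6 and 7 give uniqueness and curvature.

To prove $A>0$, we use
$$K(u)+K(u')\le1\qquad\text{whenever }|u-u'|\ge d.\tag{9}$$
For $\rho_A$ this follows from monotonicity and $K(x)+K(d-x)=1$ on $[0,d]$. For $\rho_T$ it then follows from $\rho_T\ge\rho_A$. The latter holds because, for $0\le x\le1$,
$$\cos\frac{\pi x}2=\prod_{j\ge0}\Big(1-\frac{x^2}{(2j+1)^2}\Big)\ge(1-x^2)\Big(1-\frac{x^2}2\Big)\ge(1-x^2)^{3/2}.$$
If $A=0$, then $F$ has no mass in $(\mu-c\sigma,\mu+c\sigma)$. The equation for $\mu$ then puts mass $1/2$ on each side of this interval. Since $2c\ge d$, (9) gives $1-b=FK_{\tau,\sigma}\le1/2$. This contradicts $b<b^*\le1/2$.

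The interval $J=(\tau-d\sigma,\tau+d\sigma)$ has mass at least $1-b>\varepsilon$. So $v_\theta>0$ follows if $I_F^\theta$ has finitely many zeros in $J$. This is clear for $I_F^\sigma$, and for $I_F^\mu$ when $B=0$. If $B\ne0$, then on each of finitely many pieces of $J$ the function $I_F^\mu$ agrees with a nonzero entire function. Indeed, $\psi_c$ is piecewise polynomial of degree at most four, whereas $\rho$ has degree six or is trigonometric. Proposition 9 applies. ∎

## 6. Sharpness

**Proof of Theorem 1(b).** Fix $n\ge3$. Let $X_i=Z_i+M\xi_i$, where the $Z_i\sim F_0$ and the $\xi_i\sim\mathrm{Bernoulli}(b)$ are all independent. The law of $X_i$ lies in $\mathcal H_b(F_0)$. Put $N=\sum\xi_i$ and let $M\to\infty$ through the integers. Almost surely the observations are distinct, so $F_n\in\mathcal U$. Also $\hat\mu_n\ge\min Z_i$ and $\hat\sigma_n\le s_{F_n}(0)=O(M)$.

*If $N<bn$, then $\hat\mu_n/M\to0$.* In this case $s_{F_n}(0)$ stays bounded, and hence so does $\hat\sigma_n$. Moreover $\hat\mu_n\le\max Z_i+c\hat\sigma_n$, since otherwise more than half the terms in the location equation would equal $-\psi(c)$.

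*If $N>bn$, then $\liminf\hat\mu_n/M>0$.* Otherwise, along a subsequence, $\hat\mu_n/M\to0$ and $\hat\sigma_n/M\to\ell<\infty$. If $\ell>0$, the location equation gives $N\psi(1/\ell)=0$, which is false.

If $\ell=0$, the interval of radius $d\hat\sigma_n$ around $\tau(F_n)$ eventually meets only one of the two clusters. It contains at least $(1-b)n>n-N$ points, so it meets the shifted cluster and $N\ge(1-b)n$. Together with $N>bn$, this gives $N>n/2$. Then more than half the terms in the location equation eventually equal $\psi(c)$, which is impossible.

Put $Y_M=\hat\mu_n/M$, $\pi_1=P(N<bn)$ and $\pi_2=P(N>bn)$. Take any normal laws with means $a_M$ and standard deviations $v_M$. Consider any subsequence on which $a_M\to a\in[-\infty,\infty]$ and $v_M\to v\in[0,\infty]$.

* Suppose $v>0$. The normal laws give mass $O(x)$ to $(-x,x]$, whereas $Y_M$ lies there with probability at least $\pi_1-o(1)$. Letting $x\downarrow0$, the Kolmogorov distance has lower limit at least $\pi_1/2$.
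* Suppose $v=0$. At each $x>0$ with $x\ne a$, the normal distribution functions tend to $0$ or $1$. But
$$\pi_1-o(1)\le P(Y_M\le x)\le1-P(\liminf Y_M>x)+o(1).$$
Letting $x\downarrow0$, the distance has lower limit at least $\min(\pi_1,\pi_2)$.

So the supremum over $F$ in the theorem is at least $\min(\pi_1/2,\pi_2)$. This tends to $1/4$ as $n\to\infty$. ∎

For part (c) we construct a distribution with two S-locations and show that the tie affects $\hat\mu_n$.

**Lemma 10.** *Let $G$ have an even positive density, let $s>0$, and put $g(t)=GK_{t,s}$. Suppose $\max g>\max\{1-b,\,g(0)\}$. Then for every $0<p_0<(1-b)/\max g$ there is a distribution $F\ge p_0G$, with a positive density, such that*
$$\liminf_nP_F(\hat\mu_n>\mu(F))>1/2 .$$

*Proof.* Rescale so that $s=1$. Put $\beta_G(m)=\int(x-m)\psi'(x-m)\,dG(x)$. We have $\beta_\Phi'(0)=-\int y^2\psi'(y)\varphi(y)\,dy<0$. If $\beta_G$ vanishes near $0$, mix an arbitrarily small amount of $\Phi$ into $G$. This is harmless, since the inequalities on $g$ and $p_0$ are strict. So we may assume that $\beta_G(m)\ne0$ for some $m$ arbitrarily close to $0$.

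Let $p=(1-b)/\max g<1$. Since $G\psi_{m,1}\to0$ as $m\to0$, we can choose such an $m$ and $p_\pm\ge0$ with
$$p_++p_-=1-p,\qquad(p_+-p_-)\psi(c)=-p\,G\psi_{m,1}.$$
Let $U_\pm$ be uniform on $\pm[L,2L]$, and put $F=pG+p_+U_++p_-U_-$ with $L$ large.

For $|t|\le L-d$ we have $FK_{t,1}=pg(t)$. For other $t$ we have $FK_{t,1}\le g(t)+2d/L<1-b$. Hence $\sigma(F)=1$, and the minimizers of $s_F$ are the maximizers of $g$. Since $g$ is even and $0$ is not a maximizer, there are at least two, say $t_1\ne t_2$. Also $\mu(F)=m$, $A>0$, and $B=p\beta_G(m)\ne0$. Reflecting $F$ if necessary, assume $B>0$.

Let $m_n(s)$ solve $\lambda_{F_n}(m_n(s),s)=0$. Since $A,B>0$, with probability tending to one this root is unique and decreasing in $s$ on a fixed neighborhood of $1$. By Lemma 5 and its proof, both $\hat\sigma_n$ and $s_{F_n}(t_i)$ tend to $1$. As $\hat\sigma_n\le s_{F_n}(t_i)$, with probability tending to one
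$$\hat\mu_n\ge\max_{i=1,2}m_n(s_{F_n}(t_i)).$$
Now repeat the Lipschitz estimates and Taylor expansions of Lemma 8 with $t$ frozen at $t_i$. This uses only $A,D>0$, and gives
$$m_n(s_{F_n}(t_i))-m=F_nI_i+O_P(1/n),$$
where $I_i$ is the function $I_F^\mu$ of (1) with $\tau=t_i$.

The functions $I_1,I_2$ are linearly independent. Indeed, $I_i(\infty)-I_i(-\infty)=2\psi(c)/A$ for both, so proportionality would imply equality. Equality would make $\rho_{t_1,1}-b$ a positive multiple of $\rho_{t_2,1}-b$, although these functions have different minimizers.

The $I_i$ are continuous and centered, and $F$ has full support. Hence $\sqrt n(F_nI_1,F_nI_2)$ converges to a centered nonsingular Gaussian pair $(Y_1,Y_2)$. Therefore
$$\liminf_n P_F(\hat\mu_n>m)\ge P(\max(Y_1,Y_2)>0)>1/2.\qquad∎$$

**Proof of Theorem 1(c).** Consider the convex set of points $(\int\rho f,\int\rho''f)$, where $f$ ranges over even positive densities. Suppose it misses the open quadrant $\{x<b,\ y<0\}$. By separation there are $\alpha,\kappa\ge0$, not both zero, such that $\int(\alpha\rho+\kappa\rho'')f\ge\alpha b$ for all such $f$.

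Since $\alpha\rho+\kappa\rho''$ is even and bounded, it is at least $\alpha b$ a.e. The loss is not convex, so $\alpha>0$. This gives $b\le b^*$, contrary to the hypothesis.

Hence some $f$ has $\int\rho f<b$ and $\int\rho''f<0$. For the corresponding $G$ and $s=1$, the function $g$ of Lemma 10 is $C^2$, with $g(0)>1-b$ and $g''(0)>0$. Thus $\max g>g(0)>1-b$, and Lemma 10 applies. ∎

## 7. The biweight at $b=1/2$: proof of Theorem 3

Rescale so that $d=1$.

### Two numerical inequalities

Let $Z$ be standard normal, $U=0.4Z$, and $M_j=E[U^j;|U|\le1]$. For even $j$, integration by parts gives
$$M_{j+2}=0.16\{(j+1)M_j-5\varphi(2.5)\}.$$
From $\Phi(2.5)=0.99379033\ldots$ and $\varphi(2.5)=0.01752830\ldots$ we get, to within $10^{-6}$,
$$M_0=0.987581,\quad M_2=0.143990,\quad M_4=0.055093,\quad M_6=0.030052 .$$
Therefore
$$EK(U)=M_0-3M_2+3M_4-M_6<0.6909,$$
$$EK''(U)=-6M_0+36M_2-30M_4<-2.394 .$$
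Put $k=3.45$. Let $q(u)=u^4(2u^2-1)$ for $|u|\le1$, and $q(u)=1$ otherwise. Then
$$Eq(U)=2M_6-M_4+1-M_0>0.0174>\tfrac1{63},\qquad E(K''+kK)(U)<0.\tag{10}$$

### The positive statement

Let $F=0.7\Phi+0.3H$ with $H\in\mathcal P$. Let $t$ be a critical point of $s_F$, and put $s=s_F(t)$ and $m=-t/s$. For $j=0,1,2$ define
$$a_j=EK^{(j)}(m+Z/s),\qquad h_j=H(K^{(j)})_{t,s}.$$
The scale equation and criticality give
$$0.7a_0+0.3h_0=\tfrac12,\qquad0.7a_1+0.3h_1=0.\tag{11}$$
We show that $Q:=0.7a_2+0.3h_2<0$, which says that $F$ is curved at $(t,s)$. Lemma 6 then gives uniqueness, and (BE) follows exactly as in the proof of Theorem 1(a).

**Case 1: $s\le2.5$.** We have $K''+12K=6-6q$ and $q\ge-1/27$. By (11),
$$Q\le-6\{0.7\,Eq(m+Z/s)-0.3/27\}.$$
So it suffices to show $Ef(m+Z/s)>0$, where $f=q-1/63$.

For some $u_0>0$, the even function $f$ is negative on $|u|<u_0$ and positive on $|u|>u_0$. For $s=2.5$ and every $m$, (10) gives
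$$e^{m^2s^2/2}\,Ef(m+U)=E[f(U)\cosh(ms^2U)]\ge\cosh(ms^2u_0)\,Ef(U)>0 .$$
For $s<2.5$, the law of $m+Z/s$ is a mixture of translates of the law of $U$. So again $Ef(m+Z/s)>0$.

**Case 2: $s>2.5$.** Put $a(x)=EK(x+Z/s)$. We first show that
$$(\log a)''(x)\le-k\quad\text{for all }x.\tag{12}$$
By (3), $K''+kK=w(24-30w+kw^2)$. For some $u_1$, this is nonpositive on $|u|\le u_1$ and nonnegative on $|u|\ge u_1$. The ratio of the density of $Z/s$ to that of $U$ decreases in $|u|$. Comparing this ratio with its value at $u_1$ and using (10) gives $E(K''+kK)(Z/s)<0$. Since $a'(0)=0$, this proves (12) at $x=0$.

As $a$ is even, it now suffices to show $(\log a)'''(x)\le0$ for $x\ge0$. This is a one-variable case of the GHS inequality [9], and we include a proof. The derivative equals $s^6$ times the third central moment of the density
$$p(u)\propto e^{s^2xu-V(u)}\quad(|u|<1),\qquad V(u)=s^2u^2/2-3\log(1-u^2).$$
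The mean $\bar u$ of $p$ is nonnegative, and $V''$ is even and increasing in $|u|$. Hence $y\mapsto\log p(\bar u+y)-\log p(\bar u-y)$ is concave on $[0,1-\bar u)$, and it vanishes at $0$. Also $p(\bar u+y)=0$ for $y\ge1-\bar u$.

So there is $y_0\ge0$ such that $\omega(y)=p(\bar u+y)-p(\bar u-y)$ is nonnegative on $(0,y_0)$ and nonpositive on $(y_0,\infty)$. Since $\int_0^\infty y\,\omega(y)\,dy=0$, the third central moment equals
$$\int_0^\infty y(y^2-y_0^2)\,\omega(y)\,dy\le0.$$
This proves (12).

At $x=m$, (12) reads $a_2\le a_1^2/a_0-ka_0$. With (11) this gives
$$Q\le\Psi(h_0,h_1,h_2):=0.3h_2+\frac{0.09\,h_1^2}{0.5-0.3h_0}-k(0.5-0.3h_0).$$
The function $\Psi$ is convex on $\{h_0\le1\}$. By Jensen's inequality, it suffices to prove $\Psi(K(u),K'(u),K''(u))<0$ for every $u\in[-\infty,\infty]$. By (3), this value is $-\Pi(w)/(0.5-0.3w^3)$, where
$$\Pi(w)=0.8625-3.6w+4.5w^2-1.035w^3-1.08w^4+0.54w^5+0.3105w^6 .$$
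On $[0,1]$ we have $w^3\ge w^4$ and $6.21w\le2+5w^2$. Hence
$$\Pi''(w)=9-6.21w-12.96w^2+10.8w^3+9.315w^4\ge7-18w^2+20w^4>2 .$$
Also $\Pi(1/2)>0.012$ and $|\Pi'(1/2)|<0.19$. Taylor's formula gives $\Pi(w)>0.012-0.19^2/4>0$ on $[0,1]$. Thus $Q<0$.

### The negative statement

For $L>0$, let $G$ have density $\max\{\varphi(x-L),\varphi(x+L)\}/(2\Phi(L))$. It dominates the law $N(L,1)$ multiplied by $1/(2\Phi(L))>1/2$.

For $X\sim G$, the law of $X/L$ tends to the uniform law on $\{-1,1\}$ as $L\to\infty$. Hence $s_0=s_G(0)$ satisfies $L/s_0\to u_*$, where $K(u_*)=1/2$. At $u_*$ we have $w=2^{-1/3}<4/5$, so $K''(u_*)>0$ by (3).

Fix $L$ so large that $G(K'')_{0,s_0}>0$. Then $t\mapsto GK_{t,s_0}$ has a strict local minimum at $0$, with value $1/2$. Therefore $\sigma(G)<s_0$.

For $s\in(\sigma(G),s_0)$, the function $g(t)=GK_{t,s}$ satisfies $g(0)<1/2<\max g$. Moreover, $\max g\to1/2$ as $s\downarrow\sigma(G)$. So Lemma 10 applies with $p_0$ arbitrarily close to $1$. Take $p_0>\Phi(L)$. The resulting distribution, translated by $-L$, lies in $\mathcal H_\varepsilon(\Phi)$ with $\varepsilon=1-p_0/(2\Phi(L))<1/2$. ∎
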